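\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rad}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact photoacoustic reconstruction from reduced data\\ in the whole visible region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inverse source problem of photo- and thermoacoustic tomography with constant speed of sound, when the data are restricted in space and in time. A convolution formula of Do and Kunyansky recovers the Radon projections of the source exactly, but it was known to apply only in a part of the visible region. We determine the precise scope of all formulas of this type. For a strictly convex boundary, they exist if and only if $T(y)+T(y')\ge|y-y'|$ for every two boundary points, where $T(y)$ is the time up to which the pressure at $y$ is known. For a spherical cap this enlarges the admissible region and allows caps of any size. It also shows that no such formula reaches the whole visible region. We then reconstruct the source in the whole visible region of a spherical or ellipsoidal cap by a series of explicit backprojections. A weighted trace identity gives the exact rate of convergence of this series and the best constant in the corresponding stability estimate.
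\end{abstract}

\section{Introduction}

The inverse source problem of thermo- and photoacoustic tomography (TAT/PAT) is to find the initial value of an acoustic wave from its trace on a surface. For complete data, and for special surfaces, it is solved by closed formulas \cite{FPR,FHR,Ng,Nat,Pal,Sal,Hal}. Real detectors cover only a part of the surface and record for a limited time. The goal of this paper is to find out how far exact reconstruction with explicit operators can be carried in this situation.

In a homogeneous medium with unit speed of sound the pressure satisfies
\begin{equation}\label{E:wave}
p_{tt}=\Delta p,\qquad p(0,x)=f(x),\qquad p_t(0,x)=0,\qquad x\in\R^n,\quad n=2,3.
\end{equation}
Let $\Omega$ be a bounded convex domain whose boundary $\Gamma$ is smooth and contains no line segments. The source $f$, which may be complex valued, is supported in a nonempty open set $\Omega_0\subset\Omega$. The complete data $g=\W f$ are the restriction of $p$ to the cylinder $Z=(0,\infty)\times\Gamma$. Thus
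\[
g=\frac{\partial G}{\partial t},\qquad G(t,y)=\int_{\Omega_0}f(x)\Phi_n(t,x-y)\,dx,
\]
where the retarded fundamental solution $\Phi_n$ vanishes for $t<|x|$ and is given by
\[
\Phi_2(t,x)=\frac{1}{2\pi\sqrt{t^2-|x|^2}}\quad(t>|x|),\qquad \Phi_3(t,x)=\frac{\delta(t-|x|)}{4\pi|x|}.
\]
If $f\in C_0^\infty(\Omega_0)$, then $G$ is smooth on $\R\times\Gamma$ and vanishes for $t\le d(y)$, where
\[
d(y)\equiv\dist(y,\Omega_0).
\]
The Radon projections of $f$ are
\[
\Rad f(\tau,\omega)=\int f(x)\,\delta(\tau-\omega\cdot x)\,dx=\Rad f(-\tau,-\omega),\qquad\omega\in\mathbb{S}^{n-1}.
\]
They determine $f$ by the classical inversion formulas \cite{NatBook}.

\section{Formulation of the problem}

Suppose that $g$ is known only on a set $M\subset Z$. The line through $x\in\Omega$ with direction $\theta\in\mathbb{S}^{n-1}$ meets $\Gamma$ at two points
\begin{equation}\label{E:ends}
y_\pm=x\pm r_\pm\theta,\qquad r_\pm>0.
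\end{equation}
The point $x$ is \textbf{visible} if, for every $\theta$, at least one of the points $(r_\pm,y_\pm)$ belongs to $M$. Visibility governs the stability of the problem \cite{XWAK,SU}. Our main example is the \textbf{open spherical geometry}. Here $\Omega$ is the unit ball, and the detectors fill the cap
\begin{equation}\label{E:cap}
S=\{y\in\Gamma:\ y_n<h\},\qquad -1<h<1,
\end{equation}
whose rim has radius $\alpha=\sqrt{1-h^2}$. The visible region for $M=(0,\infty)\times S$ is $\Omega\cap\{x_n<h\}$.

Do and Kunyansky \cite{DK} expressed $\Rad f(\cdot,\omega)$ as a time convolution of $G$ with the density of a single layer potential. Their formula needs the data on $\Gamma$ only for $t\le\frac12\diam\Omega$. They also proved that it is exact with the data on the cap \eqref{E:cap}, provided that $h>0$ and $f$ is supported below the plane $x_n=h-\alpha$, and they pointed out that this region is smaller than the visible one.

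The non-iterative methods of \cite{EHK,EK} apply in the visible region, but they recover $f$ only up to a smooth error. The half-time range conditions of \cite{KK} concern the complete sphere. Lipschitz stability for sources supported in a compact subset of the visible region was proved in \cite{SU}, with a constant that is not explicit. Consequently, gradient iterations converge \cite{HN}, but at a rate that is not explicit either. A Neumann series based on time reversal was tested with partial data in \cite{QSUZ} without a proof of convergence. A convergent series for the different model of a reflecting cavity is given in \cite{CO}.

The natural question left by \cite{DK} is whether an exact convolution formula exists whenever the visibility condition holds. We answer it, and we supply a substitute where the answer is negative.
\begin{itemize}
\item Theorem \ref{T:main} gives a necessary and sufficient condition for the existence of such formulas, with arbitrary densities. For sources that may fill $\Omega$, it is exactly the visibility condition. For a cap of any size, the largest symmetric admissible region consists of the visible points whose distance from the rim exceeds $\alpha$.
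\item Theorem \ref{T:series} gives an exact reconstruction in the whole visible region, for a family of measurement sets on spheres and ellipsoids that includes all caps. For a cap and a source supported below the plane $x_n=h_0\le h$, the operator that generates the series has norm exactly
\[
q=\frac{(1-h)(1+h_0)}{(1+h)(1-h_0)},
\]
and the series converges even when $h_0=h$ (Corollary \ref{T:sharp}).
\end{itemize}
The second reconstruction is an infinite series. We do not obtain a finite closed formula in the whole visible region of a cap.

Section \ref{S:layers} shows how long a single layer potential can reproduce a plane wave. Section \ref{S:radon} applies this to the Radon projections. Section \ref{S:spheres}, on spheres and ellipsoids, contains the trace identity and the series.

\section{Limits of single layer representations of plane waves}\label{S:layers}

Let the detector at $y$ record during the time $T_{\rm rec}(y)\ge0$, with $T_{\rm rec}(y)=0$ if there is no detector at $y$. We assume that $T_{\rm rec}$ is bounded and lower semicontinuous. Since $G$ vanishes until the time $d(y)$, it is known on the open set
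\[
M_T=\{(t,y):\ t<T(y)\},\qquad T(y)\equiv\max\{T_{\rm rec}(y),d(y)\}.
\]
A \textbf{convolution formula} with direction $\omega$ and limit $\tau_*\in\R$ is an identity
\begin{equation}\label{E:conv}
\Rad f(\tau,\omega)=\int_\R\int_\Gamma\varphi(t,y)\,G(\tau-t,y)\,dy\,dt,\qquad\tau<\tau_*,\quad f\in C_0^\infty(\Omega_0),
\end{equation}
where $\varphi$ is a distribution on $(-\infty,\tau_*)\times\Gamma$ that does not depend on $f$, and
\begin{equation}\label{E:supp}
\supp\varphi\subset\{(t,y):\ t\ge\tau_*-T(y)\}.
\end{equation}
Condition \eqref{E:supp} ensures that \eqref{E:conv} involves only the values of $G$ on $M_T$.

We will use the following result, in which $H(\omega)=\max_{y\in\Gamma}\omega\cdot y$.

\begin{proposition}[{\cite[Proposition 2 and Theorem 3]{DK}}]\label{T:DK}
For each $\omega$ there is a distribution $\varphi_\omega$ on $(-\infty,H(\omega))\times\Gamma$, supported in $\{t\ge\omega\cdot y\}$, such that the equality in \eqref{E:conv} holds with $\varphi=\varphi_\omega$ for all $\tau<H(\omega)$ and all $f\in C_0^\infty(\Omega)$.
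\end{proposition}

For a circle or a sphere, $\varphi_\omega$ is given in \cite{DK} by an explicit series in Hankel functions. One might hope that a density adapted to the open surface would allow a larger limit $\tau_*$. We bound $\tau_*$ for all densities by unique continuation, a tool used for uniqueness in TAT/PAT in \cite{FPR,SU}. We write $\Box=\partial_t^2-\Delta$.

\begin{lemma}\label{T:UC}
Let $U\subset\R^n$ be open and convex, and let $x_0\in U$. Let $u$ be a distribution with $\Box u=0$ in $(-\infty,t_1)\times U$, and suppose that $u=0$ in $(-\infty,t_1)\times U_0$ for some ball $U_0\subset U$ centered at $x_0$. Then $u=0$ in
\[
X_2=\{(t,x):\ x\in U,\ t<t_1-|x-x_0|\}.
\]
\end{lemma}

\begin{proof}
The sets $X_1=X_2\cap(\R\times U_0)$ and $X_2$ are open and convex. By Holmgren's theorem in the form \cite[Theorem 8.6.8]{Hor}, a solution in $X_2$ that vanishes in $X_1$ is zero, provided that every characteristic hyperplane meeting $X_2$ also meets $X_1$. Such a hyperplane through $(t,x)\in X_2$ contains a point $(t-\theta\cdot(x-x_0),x_0)$ with $|\theta|=1$, and this point lies in $X_1$.
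\end{proof}

\begin{proposition}\label{T:limit}
Suppose that a convolution formula with direction $\omega$ and limit $\tau_*$ exists. If $y\in\Gamma$ and the ray $\{y-s\omega:\ s>0\}$ does not meet $\overline\Omega$, then
\[
\tau_*\le\omega\cdot y+T(y).
\]
\end{proposition}

\begin{proof}
By \eqref{E:supp}, $\varphi$ vanishes for $t<t_0\equiv\tau_*-\sup T$. Let $v=\Phi_n*(\varphi\,\delta_\Gamma)$ be the retarded single layer potential with density $\varphi$. It is a distribution on $(-\infty,\tau_*)\times\R^n$, it vanishes for $t<t_0$, and $\Box v=\varphi\,\delta_\Gamma$. The right side of \eqref{E:conv} equals $\int v(\tau,x)f(x)\,dx$. Therefore
\[
u(t,x)\equiv v(t,x)-\delta(t-\omega\cdot x)
\]
vanishes in $(-\infty,\tau_*)\times\Omega_0$. Moreover, $\Box u=0$ outside $\supp\varphi$.

Assume that the assertion fails, and choose $t_1$ with
\[
\omega\cdot y<t_1<\tau_*-T(y).
\]
Since $d(y)\le T(y)$, there is $x_0\in\Omega_0$ with $|x_0-y|<\tau_*-t_1$. Lemma \ref{T:UC}, applied in $\Omega$, gives $u=0$ for $x\in\Omega$, $t<\tau_*-|x-x_0|$. Hence, for small $\varepsilon>0$,
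\begin{equation}\label{E:near}
u=0\quad\text{in }(-\infty,t_1)\times(\Omega\cap B(y,\varepsilon)).
\end{equation}
The set $\supp\varphi\cap\{t\le t_1\}$ is compact and, by \eqref{E:supp}, it contains no point of the form $(t,y)$. After decreasing $\varepsilon$ we may therefore assume that $\varphi=0$ in $(-\infty,t_1)\times(\Gamma\cap B(y,\varepsilon))$.

Fix $L>0$ with $\omega\cdot y-L<t_0$. The segment $[y,y-L\omega]$ meets $\Gamma$ only at $y$, so it has a convex open neighborhood $U$ with $U\cap\Gamma\subset B(y,\varepsilon)$. Then $\Box u=0$ in $(-\infty,t_1)\times U$. Choose $x_1\in U\cap\Omega\cap B(y,\varepsilon)$ with $|x_1-y|<t_1-\omega\cdot y$. By \eqref{E:near} and Lemma \ref{T:UC}, $u=0$ for $x\in U$, $t<t_1-|x-x_1|$. This open set contains the point
\[
(t,x)=(\omega\cdot y-L,\ y-L\omega).
\]
But $v$ vanishes near this point, and the point belongs to the support of $\delta(t-\omega\cdot x)$. This is a contradiction.
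\end{proof}

\section{Radon projections from reduced data}\label{S:radon}

Suppose that we have convolution formulas for all directions, with limits $\tau_*(\omega)$. The formula for $\omega$ gives $\Rad f(\tau,\omega)$ for $\tau<\tau_*(\omega)$. By symmetry, the formula for $-\omega$ gives it for $\tau>-\tau_*(-\omega)$. We call the family of formulas \textbf{complete} if
\begin{equation}\label{E:complete}
\tau_*(\omega)+\tau_*(-\omega)\ge0\qquad\text{for all }\omega\in\mathbb{S}^{n-1}.
\end{equation}
At most one value of $\tau$ is then missing for each $\omega$, and it is recovered by continuity.

\begin{theorem}\label{T:main}
A complete family of convolution formulas exists if and only if
\begin{equation}\label{E:pair}
T(y)+T(y')\ge|y-y'|\qquad\text{for all }y,y'\in\Gamma.
\end{equation}
When \eqref{E:pair} holds, one can use the densities $\varphi_\omega$ of Proposition \ref{T:DK}, with the limits
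\[
\tau_*(\omega)=\min\{H(\omega),m(\omega)\},\qquad m(\omega)\equiv\min_{y\in\Gamma}\,(\omega\cdot y+T(y)).
\]
\end{theorem}

\begin{proof}
Let \eqref{E:pair} hold. On $\supp\varphi_\omega$ we have $t\ge\omega\cdot y\ge\tau_*(\omega)-T(y)$, which is \eqref{E:supp}. Further,
\[
m(\omega)+m(-\omega)=\min_{y,y'}\big(T(y)+T(y')+\omega\cdot(y-y')\big)\ge0.
\]
Since $T\ge0$, we also have $m(\pm\omega)+H(\mp\omega)\ge0$. Finally, $H(\omega)+H(-\omega)>0$. These inequalities give \eqref{E:complete}.

Conversely, let a complete family exist, and let $y\ne y'$. Put $\omega=(y'-y)/|y'-y|$. The line through $y$ and $y'$ meets $\overline\Omega$ only in the segment $[y,y']$. Proposition \ref{T:limit} thus applies to the pairs $(\omega,y)$ and $(-\omega,y')$, and
\[
0\le\tau_*(\omega)+\tau_*(-\omega)\le T(y)+T(y')-|y-y'|.\qedhere
\]
\end{proof}

The half-time reconstruction of \cite{DK} corresponds to $T\equiv\frac12\diam\Omega$. The open spherical geometry of \cite{DK} corresponds to $h>0$, $T\ge\alpha$ on $\Gamma\setminus S$, and $T\ge2-\alpha$ on $S$.

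\subsection{Reduction in time for sources filling the domain}

To compare \eqref{E:pair} with stability we use the standard oscillating sources.

\begin{lemma}\label{T:packet}
Let $\chi\in C_0^\infty(\Omega)$, $\theta\in\mathbb{S}^{n-1}$, and $f_k(x)=\chi(x)e^{ik\theta\cdot x}$, $k\ge1$. Then, on $Z$,
\[
\W f_k(t,y)=\tfrac12e^{ik\theta\cdot y}\big(e^{-ikt}\chi(y-t\theta)+e^{ikt}\chi(y+t\theta)\big)+E_k(t,y),
\]
where $E_k=0$ for $t<\dist(\supp\chi,\Gamma)$, and $|E_k|\le Ck^{-1}(1+t)^{-2}$.
\end{lemma}

\begin{proof}
We have
\[
\W f_k(t,y)=(2\pi)^{-n}\int\hat\chi(\eta)\,e^{i(k\theta+\eta)\cdot y}\cos(t|k\theta+\eta|)\,d\eta,
\]
and $\big||k\theta+\eta|-k-\theta\cdot\eta\big|\le C|\eta|^2/k$ for all $\eta$. This proves the estimate for $t\le1+\diam\Omega$. For larger $t$ the leading term vanishes. So does $\W f_k$ if $n=3$. If $n=2$, the kernel $\partial_t\Phi_2(t,x-y)$ and its gradient in $x$ are $O(t^{-2})$, and we integrate by parts once in $x$. The statement for small $t$ follows from the finite speed of propagation.
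\end{proof}

\begin{corollary}\label{T:full}
Let $\Omega_0=\Omega$. Then a complete family of convolution formulas exists if and only if every point of $\Omega$ is visible from $\{t\le T(y)\}$. If $T$ is continuous and no complete family exists, then no estimate $\|f\|_{L^2(\Omega)}\le C\|\W f\|_{L^2(M_T\cap Z)}$ holds on $C_0^\infty(\Omega)$.
\end{corollary}

\begin{proof}
Inequality \eqref{E:pair} fails for $y,y'$ exactly when the chord $[y,y']$ contains a point $x$ with $|x-y|>T(y)$ and $|x-y'|>T(y')$. This proves the first statement. For the second one, apply Lemma \ref{T:packet} with $\theta$ parallel to the chord and with $\chi\ne0$ supported near $x$. The leading term vanishes on $M_T$. Thus the data tend to zero, while $\|f_k\|_{L^2}$ is constant.
\end{proof}

\subsection{Reduction in space}

Consider the open spherical geometry \eqref{E:cap}. Let $x_*=he_n$ be the center of the rim $\partial S$, and put
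\[
\Omega_*=\{x\in\Omega:\ x_n<h,\ \dist(x,\partial S)>\alpha\}.
\]
This set strictly contains the region $\Omega\cap\{x_n<h-\alpha\}$ of \cite{DK}, which is empty for $h\le0$. For every $h$, it contains the whole axis of the cap between $-e_n$ and $x_*$.

\begin{corollary}\label{T:cap}
Let $-1<h<1$.
\begin{enumerate}
\item[(a)] For $f\in C_0^\infty(\Omega_*)$, formula \eqref{E:conv} with $\varphi=\varphi_\omega$ and $\tau_*(\omega)=\omega\cdot x_*$ recovers all Radon projections from the data on $\{(t,y):\ y\in S,\ t<|y-x_*|\}$.
\item[(b)] Let $\Omega_0$ be symmetric with respect to the $x_n$-axis. If a complete family of convolution formulas exists with detectors on $S$, for any recording times and any densities, then $\Omega_0\subset\Omega_*$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Fix $x\in\Omega_*$. The function $\psi(y)=|y-x|^2-|y-x_*|^2$ is affine in $y$. It is positive on $\partial S$, and hence on the section $\overline\Omega\cap\{y_n=h\}$. The convex set $\overline\Omega\cap\{\psi\le0\}$ misses this section and contains $x$, so it lies below the plane $y_n=h$. Consequently, with $\Omega_0=\Omega_*$, we have $d(y)\ge|y-x_*|$ on $\Gamma\setminus S$. It follows that $T(y)\ge|y-x_*|$ on all of $\Gamma$, and $m(\omega)\ge\omega\cdot x_*$. Also $H(\omega)=1>\omega\cdot x_*$. The limits $\omega\cdot x_*$ are therefore admissible, and they satisfy \eqref{E:complete}.

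(b) By Theorem \ref{T:main}, $d(y)+d(y')\ge|y-y'|$ for $y,y'\in\Gamma\setminus S$. If the open set $\Omega_0$ contained a point with $x_n\ge h$, the ends of a horizontal chord through it would violate this inequality. For opposite points $y,y'$ of the rim we have $d(y)=d(y')$ and $|y-y'|=2\alpha$. Hence $d\ge\alpha$ on the rim. Since $\Omega_0$ is open, it lies in $\Omega_*$.
\end{proof}

Part (b) remains true if detectors are also placed on the rim, as one sees by applying it to slightly larger caps. In particular, no complete family of convolution formulas exists for the whole visible region of a cap.

\section{Spherical and ellipsoidal geometries}\label{S:spheres}

We now leave the class of convolution formulas. Throughout this section $A$ is an invertible real matrix, and
\[
Q(x)=1-|Ax|^2,\qquad\Omega=\{Q>0\},\qquad d\sigma(y)=\frac{dy}{|\nabla Q(y)|}\quad\text{on }\Gamma.
\]
We call a function on $\R\times\R^n$ an \textbf{admissible weight} if it has the form
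\begin{equation}\label{E:weight}
w(t,x)=a+b\cdot x+c\,(|x|^2-t^2),\qquad a,c\in\R,\quad b\in\R^n.
\end{equation}
Such a function is even in $t$ and is affine along every ray:
\begin{equation}\label{E:affine}
w(t,x+t\theta)=w(0,x)+t\,\theta\cdot\nabla_xw(0,x),\qquad|\theta|=1.
\end{equation}
In the notation \eqref{E:ends}, this implies
\begin{equation}\label{E:mean}
\frac{r_-\,w(r_+,y_+)+r_+\,w(r_-,y_-)}{r_++r_-}=w(0,x).
\end{equation}
Also, $Q(x+t\theta)=|A\theta|^2(r_+-t)(r_-+t)$. Evaluating this polynomial at $t=0$ and its derivative at $t=r_+$, we find
\begin{equation}\label{E:jac}
\frac{1}{|\theta\cdot\nabla Q(y_+)|}=\frac{r_+r_-}{(r_++r_-)\,Q(x)}.
\end{equation}

\subsection{A weighted trace identity}

Let $f\in C_0^\infty(\Omega)$ and $g=\W f$. For $y\in\Gamma$ define
\[
F(s)=\frac{g(\sqrt s,y)}{\sqrt s},\qquad \mu_j(\zeta)=\int|x-y|^{2j}f(x)\,e^{-\zeta|x-y|^2}dx,\quad j=0,1.
\]
The function $F$ is bounded and vanishes near $s=0$. The phase $|x-y|^2$ has no critical points on $\supp f$. Hence $\mu_j(\varepsilon-i\lambda)$ decays rapidly in $\lambda$, uniformly in $\varepsilon\in[0,1]$.

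For $\zeta>0$ we have $2\int_0^\infty e^{-\zeta t^2}\cos(t|\xi|)\,dt=\sqrt{\pi/\zeta}\,e^{-|\xi|^2/4\zeta}$. The Fourier representation of the solution of \eqref{E:wave} then gives
\begin{equation}\label{E:laplace}
\int_0^\infty F(s)e^{-\zeta s}ds=2\int_0^\infty g(t,y)e^{-\zeta t^2}dt=(\zeta/\pi)^{\frac{n-1}2}\mu_0(\zeta).
\end{equation}
By analyticity, this holds for $\re\zeta>0$. Differentiating in $\zeta$, we see that the Laplace transform of $sF(s)$ is $(\zeta/\pi)^{\frac{n-1}2}\big(\mu_1-\frac{n-1}{2\zeta}\mu_0\big)$. Plancherel's theorem on the line $\zeta=\varepsilon-i\lambda$ yields
\begin{align*}
\int_0^\infty|F|^2e^{-2\varepsilon s}ds&=\frac1{2\pi^n}\int_\R|\zeta|^{n-1}|\mu_0|^2\,d\lambda,\\
\int_0^\infty s|F|^2e^{-2\varepsilon s}ds&=\frac1{2\pi^n}\int_\R|\zeta|^{n-1}\Big(\re(\mu_1\overline{\mu_0})-\frac{(n-1)\varepsilon}{2|\zeta|^2}|\mu_0|^2\Big)d\lambda.
\end{align*}
Let $\varepsilon\to0$, using monotone convergence on the left and dominated convergence on the right. The last term disappears, because $\varepsilon|\zeta|^{n-3}\le|\zeta|^{n-2}$ and $\varepsilon|\zeta|^{n-3}\to0$ for $\lambda\ne0$. Since $|g|^2dt/t=\frac12|F|^2ds$, we obtain, for an admissible weight,
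\begin{equation}\label{E:planch}
\int_0^\infty w\,|g|^2\,\frac{dt}t=\frac1{4\pi^n}\int_\R|\lambda|^{n-1}\Big[(a+b\cdot y+c|y|^2)|\mu_0|^2-c\re(\mu_1\overline{\mu_0})\Big]d\lambda,
\end{equation}
where $\mu_j=\mu_j(-i\lambda)$.

Write the products in \eqref{E:planch} as double integrals over $x'=x+v/2$ and $x''=x-v/2$. Note that
\[
|x'-y|^2-|x''-y|^2=2v\cdot(x-y),\qquad\tfrac12\big(|x'-y|^2+|x''-y|^2\big)=|x-y|^2+\tfrac14|v|^2.
\]
Introduce the Wigner function $\Psi_0$ of $f$ and its companion $\Psi_1$:
\[
\Psi_j(x,\xi)=\int_{\R^n}\Big(\frac{|v|^2}4\Big)^jf\Big(x+\frac v2\Big)\overline{f\Big(x-\frac v2\Big)}\,e^{-iv\cdot\xi}\,dv.
\]
The expression in brackets in \eqref{E:planch} then equals
\begin{equation}\label{E:bracket}
\int_\Omega\Big[w(|y-x|,y)\,\Psi_0\big(x,2\lambda(y-x)\big)-c\,\Psi_1\big(x,2\lambda(y-x)\big)\Big]dx.
\end{equation}
The functions $\Psi_j$ decay rapidly in $\xi$. In $x$ they are supported in the convex hull of $\supp f$, which is a compact subset of $\Omega$. We may therefore integrate \eqref{E:bracket} against $|\lambda|^{n-1}d\lambda\,d\sigma(y)$ with $x$ fixed.

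Put $y=x+r_+\theta$ and $k=2\lambda r_+$, so that $2\lambda(y-x)=k\theta$. We have $d\sigma=r_+^{n-1}d\theta/|\theta\cdot\nabla Q(y)|$, and \eqref{E:jac} gives
\[
|\lambda|^{n-1}d\lambda\,d\sigma(y)=\frac{1}{2^nQ(x)}\,\frac{r_-}{r_++r_-}\,|k|^{n-1}dk\,d\theta,\qquad k\in\R,\quad\theta\in\mathbb{S}^{n-1}.
\]
Each $\xi\ne0$ arises twice, from $(k,\theta)$ and from $(-k,-\theta)$, and the passage from one to the other interchanges $r_+$ and $r_-$. Adding the two contributions, and using \eqref{E:mean} for $w$ and for the constant weight, we arrive at
\[
\int_Zw\,|g|^2\,\frac{dt\,d\sigma}t=\frac1{4(2\pi)^n}\int_\Omega\frac1{Q(x)}\int_{\R^n}\big[w(0,x)\Psi_0(x,\xi)-c\,\Psi_1(x,\xi)\big]d\xi\,dx.
\]
By Fourier inversion, $\int\Psi_0\,d\xi=(2\pi)^n|f(x)|^2$ and $\int\Psi_1\,d\xi=0$. This proves

\begin{proposition}\label{T:identity}
For every admissible weight $w$ and every $f\in C_0^\infty(\Omega)$,
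\begin{equation}\label{E:identity}
\int_Zw(t,y)\,|\W f(t,y)|^2\,\frac{dt\,d\sigma(y)}t=\frac14\int_\Omega\frac{w(0,x)}{Q(x)}\,|f(x)|^2\,dx.
\end{equation}
\end{proposition}

For the unit sphere and $w=1-|x|^2+t^2$, this is a trace identity of \cite{FPR,FHR}. Weights that are affine in $y$ occur, for the sphere, in the family of inversion formulas of Nguyen \cite{Ng}. Complete-data formulas for ellipsoids are found in \cite{Nat,Pal,Sal,Hal}. Our use of \eqref{E:identity} is different: we compare two weights in order to bound the data that are not measured.

\subsection{Reconstruction in the whole visible region}

Let $w_0$ and $w_1$ be admissible weights. Assume that $w_0>0$ almost everywhere on $Z$, that $w_0(0,x)>0$ in $\Omega$, and that $w_1\ge0$ on $Z$. Define
\[
M=\{(t,y)\in Z:\ w_1<w_0\},\qquad\rho(x)=\frac{w_1(0,x)}{w_0(0,x)},\qquad V=\{x\in\Omega:\ \rho(x)<1\}.
\]
By \eqref{E:mean}, $\rho\ge0$. Introduce the Hilbert spaces
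\[
X=L^2\Big(\Omega,\ \frac{w_0(0,x)}{4Q(x)}\,dx\Big),\qquad Y=L^2\Big(Z,\ w_0\,\frac{dt\,d\sigma}t\Big).
\]
The space $X$ contains every square integrable function with compact support in $\Omega$. By Proposition \ref{T:identity}, $\W$ extends to an isometry of $X$ into $Y$. Its adjoint $\B$ satisfies $\B\W=I$, and on $C_0^\infty(Z)$ it is the filtered backprojection
\begin{equation}\label{E:back}
\B u(x)=-\frac{4Q(x)}{w_0(0,x)}\int_\Gamma\int_0^\infty\Phi_n(t,x-y)\,\frac\partial{\partial t}\Big(\frac{w_0u}t\Big)(t,y)\,dt\,d\sigma(y).
\end{equation}
For an open set $\Omega_0\subset V$, let $X_0\subset X$ consist of the functions that vanish outside $\Omega_0$, and let $P$ be the multiplication by $1_{\Omega_0}$. On $X_0$ define
\[
K=I-P\B\,1_M\W.
\]
Thus $Kf$ is the error made when \eqref{E:back} is applied to the data extended by zero outside $M$.

\begin{theorem}\label{T:series}
The set of points visible from $M$ is exactly $V$. Let $\Omega_0\subset V$ be open, and let $q=\sup_{\Omega_0}\rho\le1$. For every $f\in X_0$, with $g=\W f$, the following statements hold.
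\begin{enumerate}
\item[(a)] $0\le\langle Kf,f\rangle_X\le\langle\rho f,f\rangle_X$. Consequently,
\begin{equation}\label{E:stab}
\|1_Mg\|_Y^2\ge\big\|\sqrt{1-\rho}\,f\big\|_X^2\ge(1-q)\|f\|_X^2.
\end{equation}
\item[(b)] The source is reconstructed from the data on $M$ by the series
\begin{equation}\label{E:series}
f=\sum_{j=0}^\infty K^jP\B(1_Mg),
\end{equation}
which converges in $X$. The sum $f^{(N)}$ of its first $N$ terms satisfies
\[
\|f-f^{(N)}\|_X\le q^N\|f\|_X,\qquad\big\|\sqrt{1-\rho}\,(f-f^{(N)})\big\|_X\le\frac{\|f\|_X}{\sqrt{2N+1}}.
\]
\item[(c)] An error of norm $\varepsilon$ in $1_Mg\in Y$ changes $f^{(N)}$ by at most $\varepsilon\min\{N,(1-q)^{-1}\}^{1/2}$ in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w=w_0-w_1$, so that $M=\{w>0\}$ and $V=\{w(0,\cdot)>0\}$. If $x\in V$, then by \eqref{E:mean} $w$ is positive at one of the two points $(r_\pm,y_\pm)$, for every $\theta$. If $x\in\Omega\setminus V$, take $\theta$ orthogonal to $\nabla_xw(0,x)$. By \eqref{E:affine}, $w$ equals $w(0,x)\le0$ at both points. This identifies the visible set.

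(a) Since $\B\W=I$, we have $K=P\B\,1_{Z\setminus M}\W$. This operator is self-adjoint and nonnegative on $X_0$. Everywhere on $Z$ we have $1_{Z\setminus M}\,w_0\le w_1$. For $f\in C_0^\infty(\Omega_0)$, Proposition \ref{T:identity} with the weight $w_1$ gives
\[
\langle Kf,f\rangle_X=\int_{Z\setminus M}w_0|g|^2\,\frac{dt\,d\sigma}t\le\int_Zw_1|g|^2\,\frac{dt\,d\sigma}t=\langle\rho f,f\rangle_X.
\]
Both ends are continuous on $X_0$, where $C_0^\infty(\Omega_0)$ is dense. Inequality \eqref{E:stab} follows from $\|1_Mg\|_Y^2=\langle(I-K)f,f\rangle_X$.

(b) We have $P\B(1_Mg)=(I-K)f$, and hence $f-f^{(N)}=K^Nf$. By (a), the spectrum of $K$ lies in $[0,q]$, which gives the first estimate. Since $\rho<1$ in $\Omega_0$, the number $1$ is not an eigenvalue of $K$. By the spectral theorem, $K^Nf\to0$ also when $q=1$. Finally, by (a),
\[
\big\|\sqrt{1-\rho}\,K^Nf\big\|_X^2\le\langle(I-K)K^{2N}f,f\rangle_X\le\max_{0\le\kappa\le1}(1-\kappa)\kappa^{2N}\,\|f\|_X^2\le\frac{\|f\|_X^2}{2N+1}.
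\]

(c) The operator $D_N=\sum_{j<N}K^jP\B\,1_M$ satisfies
\[
D_ND_N^*=\Big(\sum_{j<N}K^j\Big)^2(I-K)=(I-K^N)\sum_{j<N}K^j.
\]
Its norm is at most $\sum_{j<N}q^j\le\min\{N,(1-q)^{-1}\}$.
\end{proof}

The series \eqref{E:series} is the Landweber iteration (compare \cite{HN}) in the norms of $X$ and $Y$. Its convergence alone would follow from uniqueness. The new point is the bound $K\le\rho$, which makes the estimates explicit up to the boundary of the visible region.

The region $V$ cannot be enlarged. If $\rho(x)>1$, choose $\theta$ as in the first paragraph of the proof, and take $\chi$ supported near $x$. Lemma \ref{T:packet} then gives sources of constant norm with $\|1_M\W f_k\|_Y\to0$.

\subsection{Open spherical and ellipsoidal geometries}

Let $\ell(x)=e\cdot Ax$, where $|e|=1$, so that $\ell$ maps $\overline\Omega$ onto $[-1,1]$. Every cap cut from $\Gamma$ by a hyperplane has the form $S=\{y\in\Gamma:\ \ell(y)<h\}$ with $-1<h<1$. For the unit sphere and $\ell(x)=x_n$ this is \eqref{E:cap}. Take
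\begin{equation}\label{E:capweights}
w_0=(1+h)(1-\ell),\qquad w_1=(1-h)(1+\ell).
\end{equation}
Then $w_0-w_1=2(h-\ell)$. Thus $M=(0,\infty)\times S$, and $V=\Omega\cap\{\ell<h\}$ is the interior of the convex hull of $S$.

\begin{corollary}\label{T:sharp}
Let $\Omega_0=\Omega\cap\{\ell<h_0\}$, where $-1<h_0\le h$. With the weights \eqref{E:capweights}, the series \eqref{E:series} reconstructs every $f\in X_0$ from the data on $S$. Moreover,
\[
\|K\|=q=\frac{(1-h)(1+h_0)}{(1+h)(1-h_0)},
\]
and $1-q$ is the largest constant $C$ for which $\|1_M\W f\|_Y^2\ge C\|f\|_X^2$ on $X_0$.
\end{corollary}

\begin{proof}
The function $\rho$ increases with $\ell$, so $\sup_{\Omega_0}\rho=q$. In view of Theorem \ref{T:series}, it remains to prove that $\|K\|\ge q$.

Fix $x_0\in\Omega_0$ and a direction $\theta$ for which the end $y_+$ of the chord through $x_0$ satisfies $\ell(y_+)>h$. Take $\chi\in C_0^\infty(\Omega_0)$ supported so close to $x_0$ that the same is true for all $x\in\supp\chi$. Apply Lemma \ref{T:packet}. The remainder $E_k$ tends to zero in $Y$. The two leading terms have disjoint supports, since $y-t\theta$ and $y+t\theta$ cannot both lie in $\Omega$. The first term is supported in $Z\setminus M$. Therefore
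\[
\liminf_{k\to\infty}\langle Kf_k,f_k\rangle_X\ge\frac14\int_Z|\chi(y-t\theta)|^2w_0(y)\,\frac{dt\,d\sigma}t=\int_\Omega|\chi(x)|^2\,\frac{r_-\,w_0(y_+)}{r_++r_-}\,\frac{dx}{4Q(x)}.
\]
Here we substituted $x=y-t\theta$, with $dx=|\theta\cdot\nabla Q|\,dt\,d\sigma$, and used \eqref{E:jac}. Divide by $\|f_k\|_X^2=\|\chi\|_X^2$ and shrink the support of $\chi$ to $x_0$. This gives
\begin{equation}\label{E:lower}
\|K\|\ge\frac{r_-\,w_0(y_+)}{(r_++r_-)\,w_0(x_0)}.
\end{equation}
By continuity, \eqref{E:lower} also holds when $\ell(y_+)=h$.

Now take a chord from the pole $y_-$, where $\ell=-1$, to a point $y_+$ of the rim. Then $w_1(y_-)=0$ and $w_1(y_+)=w_0(y_+)$. By \eqref{E:mean} for $w_1$, the right side of \eqref{E:lower} equals $\rho(x_0)$. Moving $x_0$ along this chord so that $\ell(x_0)\uparrow h_0$, we obtain $\|K\|\ge q$.
\end{proof}

For the unit sphere in $\R^3$, the first term of the series is the restriction to $\Omega_0$ of
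\[
\B(1_Mg)(x)=-\frac{1-|x|^2}{2\pi(1-x_3)}\int_S\frac{1-y_3}{|x-y|}\,\frac\partial{\partial t}\Big(\frac{g(t,y)}t\Big)\Big|_{t=|x-y|}dy.
\]
In the geometry of the simulations of \cite{DK}, $h=1/\sqrt2$ and $h_0=0$, so that $q=3-2\sqrt2\approx0.172$.

Theorem \ref{T:series} also covers data reduced in space and in time simultaneously. On the unit sphere, add $\beta(1-|x|^2+t^2)$, with $\beta>0$, to the weight $w_1$ in \eqref{E:capweights}. Then
\[
M=\{(t,y):\ \beta t^2<2(h-y_n)\},\qquad V=\{x\in\Omega:\ \beta(1-|x|^2)<2(h-x_n)\}.
\]
As $\beta\to0$, these regions exhaust the visible region of the cap. Similarly, the weights $w_0=T^2$ and $w_1=1-|x|^2+t^2$ give $M=(0,T)\times\Gamma$ and $V=\Omega\cap\{|x|^2>1-T^2\}$. For $T<1$, Theorem \ref{T:main} excludes convolution formulas in this shell, while \eqref{E:series} still applies.

\subsection{Remarks on implementation and on what remains open}

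Corollary \ref{T:cap} requires only one change in the algorithms of \cite{DK}: the computed projections are kept for $\tau<h\omega_n$, and the others are found by symmetry. Each further term of \eqref{E:series} costs one application of $\W$ and one of $\B$. If $q<1$, the series can instead be summed in advance. Indeed, for $\psi\in X_0$,
\[
\langle f,\psi\rangle_X=\big\langle1_Mg,\ \W(I-K)^{-1}\psi\big\rangle_Y,
\]
and the density on the right does not depend on $f$. We have not carried out numerical simulations.

Corollary \ref{T:sharp} is stated for all $t>0$. In 3D the data vanish for $t>\diam\Omega$. In 2D, for smooth sources, their later values are found from the earlier ones at the same detector by Abel transforms \cite[Section 1]{DK}.

Two questions remain open. Theorem \ref{T:main} excludes only formulas of the form \eqref{E:conv}, so a finite closed formula of another type might exist in the whole visible region of a cap. Also, the proof of Proposition \ref{T:identity} relies on $\Gamma$ being an ellipsoid, and we have no explicit rate of convergence for other convex surfaces.

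\begin{thebibliography}{99}

\bibitem{CO} O.~Chervova and L.~Oksanen, Time reversal method with stabilizing boundary conditions for photoacoustic tomography, \emph{Inverse Problems} 32 (2016), 125004.

\bibitem{DK} N.~Do and L.~Kunyansky, Theoretically exact photoacoustic reconstruction from spatially and temporally reduced data, \emph{Inverse Problems} 34 (2018), 094004. Numbering follows arXiv:1806.08412.

\bibitem{EHK} M.~Eller, P.~Hoskins, and L.~Kunyansky, Microlocally accurate solution of the inverse source problem of thermoacoustic tomography, \emph{Inverse Problems} 36 (2020); arXiv:2004.07364.

\bibitem{EK} M.~Eller and L.~Kunyansky, Parametrix for the inverse source problem of thermoacoustic tomography with reduced data, \emph{Inverse Problems} 37 (2021).

\bibitem{FHR} D.~Finch, M.~Haltmeier, and Rakesh, Inversion of spherical means and the wave equation in even dimensions, \emph{SIAM J. Appl. Math.} 68 (2007), 392--412.

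\bibitem{FPR} D.~Finch, S.~K.~Patch, and Rakesh, Determining a function from its mean values over a family of spheres, \emph{SIAM J. Math. Anal.} 35 (2004), 1213--1240.

\bibitem{Hal} M.~Haltmeier, Exact reconstruction formula for the spherical mean Radon transform on ellipsoids, \emph{Inverse Problems} 30 (2014); arXiv:1404.3935.

\bibitem{HN} M.~Haltmeier and L.~V.~Nguyen, Analysis of iterative methods in photoacoustic tomography with variable sound speed, \emph{SIAM J. Imaging Sci.} 10 (2017), 751--781.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{KK} P.~Kuchment and L.~Kunyansky, Half-time range description for the free space wave operator and the spherical means transform, arXiv:2410.14999.

\bibitem{NatBook} F.~Natterer, \emph{The Mathematics of Computerized Tomography}, SIAM, 2001.

\bibitem{Nat} F.~Natterer, Photo-acoustic inversion in convex domains, \emph{Inverse Probl. Imaging} 6 (2012), 315--320.

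\bibitem{Ng} L.~V.~Nguyen, A family of inversion formulas in thermoacoustic tomography, \emph{Inverse Probl. Imaging} 3 (2009), 649--675.

\bibitem{Pal} V.~P.~Palamodov, A uniform reconstruction formula in integral geometry, \emph{Inverse Problems} 28 (2012), 065014.

\bibitem{QSUZ} J.~Qian, P.~Stefanov, G.~Uhlmann, and H.~Zhao, An efficient Neumann series-based algorithm for thermoacoustic and photoacoustic tomography with variable sound speed, \emph{SIAM J. Imaging Sci.} 4 (2011), 850--883.

\bibitem{Sal} Y.~Salman, An inversion formula for the spherical mean transform with data on an ellipsoid in two and three dimensions, \emph{J. Math. Anal. Appl.} 420 (2014); arXiv:1208.5739.

\bibitem{SU} P.~Stefanov and G.~Uhlmann, Thermoacoustic tomography with variable sound speed, \emph{Inverse Problems} 25 (2009), 075011.

\bibitem{XWAK} Y.~Xu, L.~V.~Wang, G.~Ambartsoumian, and P.~Kuchment, Reconstructions in limited-view thermoacoustic tomography, \emph{Med. Phys.} 31 (2004), 724--733.

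\end{thebibliography}

\end{document}
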